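\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mrm}{\mathrm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Am}{\mathbb{A}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}

\begin{document}

\title{Short proofs on towers in filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E17, 03E35}
\keywords{Tower, analytic P-ideal, meager filter, selective ultrafilter,
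amoeba forcing, precaliber}

\begin{abstract}
We give short proofs of the main results of Brendle, Farkas, and Verner on
filters that contain towers:
\begin{itemize}
\item[(1)] Ten classical Borel filters contain no tower.
\item[(2)] For any set of uncountable regular cardinals, a ccc forcing puts
towers of all these heights into every tall analytic P-filter.
\item[(3)] Consistently, no tower generates a meager filter.
\item[(4)] $\mrm{ZFC}$ does not decide whether each ultrafilter contains a tower.
\end{itemize}
A product of amoeba iterations gives both (2) and one half of (4). The
preservation argument behind (3) becomes an application of the pigeonhole
principle. For the other half of (4) we construct a selective ultrafilter
without towers from $\mf{t}=\mf{c}>\om_1$, with no diamond principle.
\end{abstract}

\maketitle

\section{Introduction}

Our ideals live on countably infinite sets, are proper, and contain all finite
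sets. Filters are duals of such ideals, so ultrafilters are non-principal. The
filter dual to $\mc{I}$ is $\mc{I}^*$, and $A\subseteq^*B$ means that
$A\setminus B$ is finite. An ideal is \emph{tall} if every infinite set has an
infinite subset in it. It is a \emph{P-ideal} if each of its countable
subfamilies has a $\subseteq^*$-upper bound in it. Topological terms refer to
$\mc{P}(\om)\simeq 2^\om$.

A \emph{pseudointersection} of a family of sets is an infinite set almost
contained in each of them. A \emph{tower of height $\ka$} is a
$\subseteq^*$-descending sequence $(T_\al)_{\al<\ka}$ of infinite sets that has
no pseudointersection. We take $\ka$ to be regular, as we may by passing to a
cofinal subsequence. The least height of a tower is $\mf{t}$, and every height
$\ka$ satisfies $\om_1\le\mf{t}\le\ka\le\mf{c}$. The complements of the members
of a tower form a \emph{cotower}. A tower is \emph{meager} if it generates a
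meager filter.

\smallskip
The question which ultrafilters contain towers goes back to work on nowhere
dense P-sets in $\om^*$. Under $\mrm{CH}$ some ultrafilter contains none
(Kunen, van Mill, and Mills \cite{KMM}), while consistently each contains one
(Balcar, Frankiewicz, and Mills \cite{BFM}). For recent developments see
\cite{Dow} and \cite{DG}. As for definable filters, Farkas and Soukup
\cite{FS} showed that $\om_1$ Cohen reals add a cotower to every tall analytic
P-ideal, and asked whether some such ideal contains one in $\mrm{ZFC}$.

Brendle, Farkas, and Verner \cite{BFV} answered this question and studied the
subject systematically. The following theorem consists of the four main results
listed in their abstract. Parts (2) and (4b) are somewhat stronger than in
\cite{BFV}.

\begin{thm}\label{main}\
\begin{itemize}
\item[(1)] There is no cotower in any of the ideals $\mc{ED}$,
$\mc{ED}_\mrm{fin}$, $\mc{W}$, $\mc{Z}_u$, $\mc{G}_\mrm{fc}$,
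$\mrm{Fin}\otimes\mrm{Fin}$, $\mrm{Nwd}$, $\mrm{Conv}$, $\mc{S}$, $\mrm{Ran}$.
\item[(2)] For every set $R$ of uncountable regular cardinals there is a ccc
extension in which every tall analytic P-ideal contains a cotower of height
$\ka$ for every $\ka\in R$.
\item[(3)] $\mrm{MA}(\sigma\text{-centered})$ is consistent with the absence of
meager towers. In such a model no Borel filter contains a tower.
\item[(4)] Whether every ultrafilter contains a tower is independent of
$\mrm{ZFC}$. More precisely:
\begin{itemize}
\item[(a)] if $|R|\ge2$, then in the model for (2) every ultrafilter contains a
tower;
\item[(b)] if $\mf{t}=\mf{c}>\om_1$, then some selective ultrafilter contains no
tower.
\end{itemize}
\end{itemize}
\end{thm}

We prove all of this from classical facts, which are stated where they are
needed. No result of \cite{BFV} is used. Numbered references to that paper
follow its arXiv version of May 2016.

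In Section \ref{examples} we prove (1). The counting argument is that of
\cite[Section 2]{BFV}. We only isolate a form of it that covers all ten ideals.

In Section \ref{analytic} we prove (2). The proof in \cite[Thm.~3.4]{BFV}
treats one ideal with a poset designed for it, and needs a compatibility
criterion and an amalgamation with estimates on submeasures. We add each height
separately by an ordinary iteration. The product lemma then takes the place of
the amalgamation, and all ideals of the extension are handled at once.

In Section \ref{meager} we prove (3). We keep the outline of
\cite[Thm.~4.4]{BFV}, which reflects a tower to an intermediate model, and we
simplify the preservation step. It no longer needs ground model approximations
to a name, or the theorem that iterations of length at most $\mf{c}$ preserve
$\sigma$-centeredness.

In Section \ref{ultra} we prove (4). In \cite{BFV} the positive half is derived
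from Near Coherence of Filters ($\mrm{NCF}$), and so rests on the consistency
of that axiom. Here it is read off from Section \ref{analytic}. The selective
ultrafilter of \cite[Thm.~5.8]{BFV} is built by guessing towers with a diamond
sequence on $\mf{c}$. We define one ideal in advance and build an ultrafilter
that avoids it.

Section \ref{questions} records a question about our first model.

\section{Borel ideals without cotowers}\label{examples}

\begin{lem}\label{count}
For $j\in\om$ let $\mc{Q}_j$ be an infinite family of pairwise disjoint sets,
all of the same finite size $m_j\ge1$. Suppose that for each $A\in\mc{I}$ there
is a $j$ such that $A$ includes only finitely many members of $\mc{Q}_j$. Then
$\mc{I}$ contains no cotower.
\end{lem}

\begin{proof}
Let $(A_\al)_{\al<\ka}$ be $\subseteq^*$-increasing in $\mc{I}$, with $\ka$
regular and uncountable. One $j$ works for cofinally many $A_\al$, and hence
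for all of them. Write $\mc{Q}_j=\{Q_n:n\in\om\}$. The numbers
$\limsup_n|A_\al\cap Q_n|$ are less than $m_j$. Let $N$ be the largest of them,
attained at $\be$. Form an infinite set $X$ by choosing a point of
$Q_n\setminus A_\be$ for each $n$ with $|A_\be\cap Q_n|=N$. If $\al\ge\be$, then
almost all $n$ satisfy $A_\be\cap Q_n\subseteq A_\al\cap Q_n$ and
$|A_\al\cap Q_n|\le N$. So $X\cap A_\al$ is finite, and the sequence is not a
cotower.
\end{proof}

The next two examples prove Theorem \ref{main}(1).

\begin{exa}
The ideal $\mc{ED}$ consists of the $A\subseteq\om\times\om$ whose vertical
sections satisfy $\limsup_n|(A)_n|<\infty$, and $\mc{ED}_\mrm{fin}$ is its
restriction to $\{(n,k):k\le n\}$. For both, let $\mc{Q}_j$ consist of the sets
$\{n\}\times\{0,\dots,j\}$ with $n\ge j$.

The ideal $\mc{W}$ consists of the sets whose arithmetic progressions have
bounded length, and $\mc{Z}_u$ of the sets $A$ with
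$\max_k|A\cap[k,k+n)|/n\to0$. No member of either includes arbitrarily long
intervals. Let $\mc{Q}_j$ be the partition of $\om$ into intervals of length
$j+1$.

The ideal $\mc{G}_\mrm{fc}$ consists of the graphs $E\subseteq[\om]^2$ of finite
chromatic number. Let $\mc{Q}_j$ consist of the edge sets of infinitely many
disjoint cliques of size $j+2$.
\end{exa}

\begin{exa}
For each remaining ideal we name countably many infinite sets $X_j$ such that
every member of the ideal is almost disjoint from one of them. Then we take
$\mc{Q}_j=\{\{x\}:x\in X_j\}$.

For $\mrm{Fin}\otimes\mrm{Fin}$, the subsets of $\om\times\om$ with almost all
vertical sections finite, use the columns.

For $\mrm{Nwd}$, the nowhere dense sets of rationals, and $\mrm{Conv}$, the sets
of rationals in $[0,1]$ with finitely many accumulation points, use the
intervals of rationals with distinct rational endpoints in $[0,1]$.

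The ideal $\mc{S}$ lives on the family $\Omega$ of clopen subsets of $2^\om$ of
measure $1/2$. It is generated by the sets $\{B\in\Omega:x\in B\}$ for
$x\in2^\om$. Use the sets $\{B\in\Omega:B\cap C=\emptyset\}$ for clopen $C$ of
measure less than $1/2$. Any finitely many points lie in such a $C$.

The ideal $\mrm{Ran}$ is generated by the homogeneous sets of the random graph.
That graph has infinitely many disjoint infinite cliques with no edges between
them. Use these cliques. A homogeneous set has infinite intersection with at
most one of them.
\end{exa}

\section{Cotowers of many heights in analytic P-ideals}\label{analytic}

A \emph{lower semicontinuous submeasure} is a monotone, subadditive map
$\varphi:\mc{P}(\om)\to[0,\infty]$ which vanishes at $\emptyset$, is finite on
singletons, and satisfies $\varphi(A)=\sup_n\varphi(A\cap n)$. Such a map is
countably subadditive.

\begin{thm}[Solecki \cite{So}]
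Every analytic P-ideal has the form
$\mrm{Exh}(\varphi)=\{A:\varphi(A\setminus n)\to0\}$ for a lower semicontinuous
submeasure $\varphi$.
\end{thm}

Clearly $\mrm{Exh}(\varphi)$ is tall exactly when $\varphi(\{k\})\to0$. In
particular, tall analytic P-ideals remain such in forcing extensions.

We will force an object that does not depend on the ideal. For
$S\subseteq\om\times\om$ put
\[ \mu(S)=\sum_{(n,k)\in S}2^{-n}, \]
and call $Y\subseteq\om\times\om$ \emph{wide} if it meets infinitely many
columns $\{n\}\times\om$.

\begin{definition}
Let $\ka$ be regular. A \emph{covering chain} of length $\ka$ is a
$\subseteq^*$-increasing sequence $(S_\al)_{\al<\ka}$ of sets with
$\mu(S_\al)\le1$ such that every wide set has infinite intersection with some
$S_\al$.
\end{definition}

\begin{lem}\label{transfer}
If there is a covering chain of length $\ka$, then every tall analytic P-ideal
contains a cotower of height $\ka$.
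\end{lem}

\begin{proof}
Let the ideal be $\mrm{Exh}(\varphi)$. Since $\varphi(\{k\})\to0$, there is a
finite-to-one $f:\om\to\om$ with $\varphi(\{k\})\le2^{-f(k)}$ for almost all $k$.
The sets
\[ A_\al=\{k:(f(k),k)\in S_\al\} \]
are $\subseteq^*$-increasing. They belong to $\mrm{Exh}(\varphi)$ because
$\sum_{k\in A_\al}\varphi(\{k\})$ converges. If $X$ is infinite, then
$\{(f(k),k):k\in X\}$ is wide, so $X\cap A_\al$ is infinite for some $\al$.
\end{proof}

Let $\Am=\{p\subseteq\om\times\om:\mu(p)<1\}$, with larger sets being stronger
conditions. This is the amoeba forcing of Martin and Solovay \cite{MS} for the
measure $\mu$, and the arguments in the next lemma are the usual ones. Note that
in (c) the set $Y$ may come from a larger model than the poset does.

\begin{lem}\label{amoeba}
The poset $\Am$ is $\sigma$-linked. Let $M\subseteq N$ be transitive models of
$\mrm{ZFC}$, let $g\subseteq\Am^M$ be generic over $N$, and put $S=\bigcup g$.
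Then
\begin{itemize}
\item[(a)] $\mu(S)\le1$;
\item[(b)] $B\subseteq^*S$ for every $B\in M$ with $\mu(B)<\infty$;
\item[(c)] $Y\cap S$ is infinite for every wide $Y\in N$.
\end{itemize}
\end{lem}

\begin{proof}
Every condition $p$ has a finite subset $F$ with
$\mu(p\setminus F)<(1-\mu(F))/2$, and two conditions with the same $F$ are
compatible. Part (a) holds because $g$ is directed. Parts (b) and (c) follow by
density. Given $p\in\Am^M$, we stay in $\Am^M$ if we add to $p$ all but a large
finite part of $B$, or one point of $Y$ from a far enough column.
\end{proof}

Recall that a poset is \emph{Knaster} if every uncountable set of conditions has
an uncountable pairwise compatible subset. Every $\sigma$-linked poset is
Knaster, and the standard $\Delta$-system argument shows that finite support
iterations and products of Knaster posets are Knaster (see \cite{Je} and
\cite{KT}).

\begin{thm}\label{product}
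Let $R$ be a set of uncountable regular cardinals. Let $\PP_\al$ be the finite
support iteration of $\Am$ of length $\al$, and let $\PP$ be the finite support
product of the posets $\PP_\ka$, $\ka\in R$. Then $\PP$ is ccc and adds a
covering chain of every length in $R$.
\end{thm}

\begin{proof}
By the facts above, $\PP$ is Knaster. Fix $\ka\in R$, write
$\PP=\PP_\ka\times\PP'$, and let $H\times K$ be generic. Put
$H_\al=H\cap\PP_\al$. Let $g_\al\subseteq\Am^{V[H_\al]}$ be the generic filter of
stage $\al$, and let $S_\al=\bigcup g_\al$. By Lemma \ref{amoeba}(a) and (b),
$\mu(S_\al)\le1$ and the sequence $(S_\al)_{\al<\ka}$ is
$\subseteq^*$-increasing.

Let $Y\in V[H\times K]$ be wide. A nice name for $Y$ involves only countably
many conditions, so $Y\in V[H_\al][K]$ for some $\al<\ka$. The filter $K$ is
generic over $V[H]$, hence over $V[H_\al][g_\al]$. By the product lemma, $g_\al$
is generic over $V[H_\al][K]$. Now Lemma \ref{amoeba}(c), with $M=V[H_\al]$ and
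$N=V[H_\al][K]$, shows that $Y\cap S_\al$ is infinite.
\end{proof}

Together with Lemma \ref{transfer}, this proves Theorem \ref{main}(2).

\begin{rem}\label{single}
If $R=\{\ka\}$, then no other height occurs in these ideals, just as in
\cite[Thm.~3.3]{BFV}. To see this we borrow the coding of
\cite[Lem.~3.1]{BFV}. Let $(A_\xi)_{\xi<\lam}$ be $\subseteq^*$-increasing in
$\mrm{Exh}(\varphi)$, where $\lam\ne\ka$ is regular. Some $V[H_\al]$ contains
$\varphi\upharpoonright[\om]^{<\om}$ and cofinally many $A_\xi$. Enumerate
$[\om]^{<\om}$ in $V$ as $(F_k)_{k\in\om}$. Since $\mu(S_\al)\le1$, the set
\[ A=\bigcup\big\{F_k:\exists\,n\ \big((n,k)\in S_\al\text{ and }
\varphi(F_k)\le2^{-n}\big)\big\} \]
belongs to $\mrm{Exh}(\varphi)$. Each $A_\xi\in V[H_\al]$ is almost equal to
$\bigcup_nF_{c(n)}$ for some $c\in V[H_\al]$ with $\varphi(F_{c(n)})\le2^{-n}$.
The graph of $c$ has measure $2$, so it is almost contained in $S_\al$. Hence
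$A_\xi\subseteq^*A$, and the sequence is not a cotower.
\end{rem}

\section{A model without meager towers}\label{meager}

We use the classical description of meager filters.

\begin{thm}[Sierpi\'nski, Talagrand; see {\cite[Section 4.1]{BJ}}]\label{tal}
A filter with the Baire property is meager. A filter is meager if and only if
there is a partition $(P_n)_{n\in\om}$ of $\om$ into nonempty finite sets such
that each member of the filter meets almost all $P_n$.
\end{thm}

A poset has \emph{precaliber $\om_1$} if for all conditions $q_\al$, $\al<\om_1$,
there is an uncountable $S\subseteq\om_1$ such that any finitely many $q_\al$
with $\al\in S$ have a common extension. Every $\sigma$-centered poset has this
property. Finite support iterations preserve it, by the same $\Delta$-system
argument as for the Knaster property.

The next lemma replaces \cite[Lem.~4.3]{BFV}. That lemma, like its relative
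\cite[Lem.~7.4]{Bi}, concerns $\sigma$-centered posets. A similar grouping of
conditions appears in the proof in \cite{FS} that $\sigma$-centered posets do
not dominate tall analytic P-ideals.

\begin{lem}\label{pigeon}
Let $(T_\al)_{\al<\om_1}$ be $\subseteq^*$-descending, and let $(P_n)_{n\in\om}$
be a partition of $\om$ into nonempty finite sets. Suppose that in an extension
by a poset of precaliber $\om_1$ the sequence has a pseudointersection meeting
almost all $P_n$. Then it has a pseudointersection in the ground model.
\end{lem}

\begin{proof}
Let $q$ force that $\dot X$ is such a pseudointersection. After a finite change,
$\dot X$ meets every $P_n$. Choose $q_\al\le q$ and $k_\al\in\om$ with
$q_\al\Vdash\dot X\setminus k_\al\subseteq T_\al$. Take an uncountable $S$ on
which $k_\al$ has a constant value $k$ and the $q_\al$ are centered.

Let $P_n$ be disjoint from $k$. For finite $F\subseteq S$, a common extension of
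the $q_\al$, $\al\in F$, witnesses that $\bigcap_{\al\in F}T_\al$ meets $P_n$.
As $P_n$ is finite, $\bigcap_{\al\in S}T_\al$ meets it too. This intersection is
therefore infinite, and it is a pseudointersection because $S$ is cofinal.
\end{proof}

The following standard closure argument will be used again in
Section \ref{ultra}.

\begin{lem}\label{reflect}
Let $(T_\al)_{\al<\ka}$ be a tower, and let $\mc{P}(\om)$ be the increasing
union of families $\mc{B}_\al$, $\al<\ka$, each of size less than $\ka$. Then
for club many $\de<\ka$ the family $\bigcup_{\al<\de}\mc{B}_\al$ contains every
member of $(T_\al)_{\al<\de}$ but no pseudointersection of this sequence.
\end{lem}

\begin{proof}
As $\ka$ is regular, there is an $h(\al)<\ka$ such that
$T_\al\in\mc{B}_{h(\al)}$ and no infinite member of $\mc{B}_\al$ is almost
contained in $T_{h(\al)}$. Any limit ordinal closed under $h$ works.
\end{proof}

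\begin{thm}\label{nomeager}
Let $\ka$ be an uncountable regular cardinal with $\lam^\om<\ka$ for all
$\lam<\ka$. After a finite support iteration of length $\ka$ whose iterands have
precaliber $\om_1$ and size less than $\ka$, no tower of height $\ka$ is meager.
\end{thm}

\begin{proof}
Let $V[G_\al]$, $\al\le\ka$, be the successive models, and put
$\mc{B}_\al=\mc{P}(\om)\cap V[G_\al]$. Counting nice names gives
$|\mc{B}_\al|<\ka$ for $\al<\ka$. By the ccc,
$\mc{B}_\de=\bigcup_{\al<\de}\mc{B}_\al$ whenever $\de\le\ka$ has uncountable
cofinality.

Suppose that $(T_\al)_{\al<\ka}\in V[G_\ka]$ is a meager tower, and let
$(P_n)_{n\in\om}$ be given by Theorem \ref{tal}. A nice name for $T_\al$ has
bounded support, so for club many $\de$ the partition and the sequence
$(T_\al)_{\al<\de}$ belong to $V[G_\de]$. By Lemma \ref{reflect}, and since
$\ka>\om_1$, we can choose such a $\de$ of cofinality $\om_1$ for which
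$(T_\al)_{\al<\de}$ has no pseudointersection in $V[G_\de]$. But the rest of the
iteration has precaliber $\om_1$ in $V[G_\de]$, and it adds the
pseudointersection $T_\de$, which meets almost all $P_n$. This contradicts
Lemma \ref{pigeon}, applied to a cofinal subsequence of type $\om_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Assume $\mrm{GCH}$, and let $\ka=\om_2$, or the successor of any uncountable
regular cardinal. The usual finite support iteration of $\sigma$-centered posets
of size less than $\ka$ forces $\mrm{MA}(\sigma\text{-centered})$ and
$\mf{c}=\ka$. Hence it forces $\mf{t}=\mf{c}=\ka$. All towers then have height
$\ka$, so none is meager. A tower in a Borel filter would be meager by
Theorem \ref{tal}.
\end{proof}

\section{Ultrafilters with and without towers}\label{ultra}

We begin with (4a). Obtaining towers by comparing unbounded chains of functions
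with the linear order $\om^\om/\mc{U}$ is an old idea, for which we claim no
credit. Compare \cite{BFM}, \cite{Ny}, and \cite{Dow}. The point here is that
Section \ref{analytic} has already supplied the chains.

\begin{lem}\label{bounded}
Let $\ka$ be regular, and let $(f_\al)_{\al<\ka}$ be a $\le^*$-increasing
sequence in $\om^\om$ whose restriction to each infinite set is
$\le^*$-unbounded. If $\mc{U}$ is an ultrafilter and the cofinality of
$\om^\om/\mc{U}$ is not $\ka$, then $\mc{U}$ contains a tower.
\end{lem}

\begin{proof}
The order $\om^\om/\mc{U}$ has no largest element, so the sequence is bounded in
it, say by $g$. The sets $T_\al=\{n:f_\al(n)\le g(n)\}$ belong to $\mc{U}$ and
are $\subseteq^*$-descending. On a pseudointersection of them, $g$ would be a
$\le^*$-bound for all $f_\al$.
\end{proof}

\begin{cor}
If there are covering chains of two different lengths, then every ultrafilter
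contains a tower. In particular, Theorem \ref{main}(4a) holds.
\end{cor}

\begin{proof}
The members of a covering chain $(S_\al)_{\al<\ka}$ have finite vertical
sections. Put $f_\al(n)=\max((S_\al)_n\cup\{0\})$. These functions are
$\le^*$-increasing. They are unbounded on every infinite $X$, because
$\{(n,g(n)+1):n\in X\}$ is wide for every $g$. For any $\mc{U}$, one of the two
lengths differs from the cofinality of $\om^\om/\mc{U}$, so
Lemma \ref{bounded} applies.
\end{proof}

\begin{rem}
Lemma \ref{bounded} also gives the conclusion under $\mrm{NCF}$, which is
\cite[Thm.~5.3]{BFV}. In $\mrm{ZFC}$ its hypothesis on the sequence holds for an
unbounded chain of increasing functions of length $\mf{b}$. Under $\mrm{NCF}$
every $\om^\om/\mc{U}$ has cofinality greater than $\mf{u}\ge\mf{b}$ (see
\cite[Section 9]{Bl}).
\end{rem}

We turn to (4b). An ultrafilter is \emph{selective} if every $f\in\om^\om$ is
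constant or one-to-one on one of its members. We use the fact that fewer than
$\mf{t}$ dense subsets of a countable poset can be met by one filter (see
\cite[Sections 6 and 7]{Bl}).

Claims \ref{c1} and \ref{c2} below adapt the argument of Kunen, van Mill, and
Mills \cite{KMM}; see also its presentation in \cite[Section 5]{DG}. The use of
uncountable cofinality to add a generic selector comes from
\cite[Thm.~5.8]{BFV}. What makes the diamond unnecessary is the observation in
Claim \ref{c3}: one selector takes care of all the short towers inside a small
algebra, however many there are.

\begin{thm}\label{selective}
If $\mf{t}=\mf{c}>\om_1$, then there is a selective ultrafilter containing no
tower.
\end{thm}

\begin{proof}
Note that $\mf{c}$ is regular and that all towers have height $\mf{c}$.
Enumerate $\om^\om$ as $(f_\al)_{\al<\mf{c}}$. We first build an increasing,
continuous chain of algebras $\mc{B}_\al\subseteq\mc{P}(\om)$ of size less than
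$\mf{c}$, starting from the finite and cofinite sets. Given $\mc{B}_\al$, choose
a set $Z_\al$ on which $f_\al$ is one-to-one and such that
\begin{equation}\tag{$*$}
\text{$Z_\al\cap B$ is infinite whenever $B\in\mc{B}_\al$ and $f_\al$ is
unbounded on $B$.}
\end{equation}
It is the union of a sufficiently generic filter on the countable poset of
finite sets on which $f_\al$ is one-to-one. Let $\mc{B}_{\al+1}$ be generated by
$\mc{B}_\al$, $Z_\al$, and the fibers of $f_\al$. The union of the chain is
$\mc{P}(\om)$.

A \emph{local tower of level} $\de<\mf{c}$ is a $\subseteq^*$-descending sequence
of members of $\mc{B}_\de$ which has no pseudointersection in $\mc{B}_\de$ and
whose length has uncountable cofinality. Call a set $A$ \emph{small} if there
are local towers $\mc{T}_1,\dots,\mc{T}_m$, where $m\ge0$, such that
\[ A\subseteq^*T_1\cup\dots\cup T_m\quad
\text{for all }T_1\in\mc{T}_1,\ \dots,\ T_m\in\mc{T}_m. \]
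Finite sets are small, and so are subsets and finite unions of small sets.

\begin{claim}\label{c1}
If $A\in\mc{B}_\de$ is infinite and $\mc{T}_1,\dots,\mc{T}_m$ are local towers
of levels at least $\de$, then $A\setminus(T_1\cup\dots\cup T_m)$ is infinite for
some $T_i\in\mc{T}_i$. In particular, $\om$ is not small.
\end{claim}

\begin{proof}[Proof of the Claim]
List the local towers by increasing level. Choose $T_1\in\mc{T}_1$ with
$A\setminus T_1$ infinite. This set belongs to the algebra at the level of
$\mc{T}_2$, so we can continue.
\end{proof}

\begin{claim}\label{c2}
Every tower has a small member.
\end{claim}

\begin{proof}[Proof of the Claim]
Apply Lemma \ref{reflect} to the tower $(T_\al)_{\al<\mf{c}}$, and take $\de$ of
cofinality $\om_1$ in the club. Then $(T_\al)_{\al<\de}$ is a local tower of level
$\de$, and it witnesses that $T_\de$ is small.
\end{proof}

\begin{claim}\label{c3}
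Let $A\in\mc{B}_\al$, and suppose that none of the sets
$A^n=\{k\in A:f_\al(k)\ge n\}$ is small. Then $A\cap Z_\al$ is not small.
\end{claim}

\begin{proof}[Proof of the Claim]
Take local towers $\mc{T}_1,\dots,\mc{T}_m$, and let the first $\ell$ of them be
those of level at most $\al$. For each $n$ choose $T_i^n\in\mc{T}_i$,
$i\le\ell$, such that $A^n\setminus\bigcup_{i\le\ell}T_i^n$ is infinite. By
uncountable cofinality there are $T_i\in\mc{T}_i$ with $T_i\subseteq^*T_i^n$ for
all $n$. The set $B=A\setminus\bigcup_{i\le\ell}T_i$ belongs to $\mc{B}_\al$, and
$f_\al$ is unbounded on it. By $(*)$, $B\cap Z_\al$ is an infinite member of
$\mc{B}_{\al+1}$. Claim \ref{c1} provides members $T_i$ of the remaining local
towers such that $(B\cap Z_\al)\setminus\bigcup_{i>\ell}T_i$ is infinite. Thus
$A\cap Z_\al\not\subseteq^*T_1\cup\dots\cup T_m$.
\end{proof}

Now we build increasing families $\mc{F}_\al\subseteq\mc{B}_\al$, closed under
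finite intersections and without small members. Start with $\{\om\}$ and take
unions at limits. At stage $\al$ we find $Y\in\mc{B}_{\al+1}$ such that no
$A\cap Y$ with $A\in\mc{F}_\al$ is small, and we add all these intersections.

If some fiber of $f_\al$ can serve as $Y$, use it. Otherwise choose, for each
$i\in\om$, a set $A_i\in\mc{F}_\al$ such that $A_i\cap f_\al^{-1}(\{i\})$ is
small. Let $A\in\mc{F}_\al$ and $n\in\om$. The set
$A\cap A_0\cap\dots\cap A_{n-1}$ is not small, but the part of it on which
$f_\al<n$ is. Hence $A^n$ is not small. By Claim \ref{c3} we may take $Y=Z_\al$.

The union of the $\mc{F}_\al$ generates a filter $\mc{U}$ with no small members.
Every function is constant or one-to-one on a member of $\mc{U}$. Applied to
characteristic functions, this shows that $\mc{U}$ is an ultrafilter. So
$\mc{U}$ is selective, and by Claim \ref{c2} it contains no tower.
\end{proof}

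The hypothesis of Theorem \ref{selective} holds in the model of
Section \ref{meager}. This completes the proof of Theorem \ref{main}.

\begin{rem}
Under $\mrm{CH}$, allow local towers of any limit length. Claims \ref{c1} and
\ref{c2} still hold, the latter with any $\de$ in the club. So an ultrafilter
that avoids the small sets contains no tower. This recovers the result of
\cite{KMM} quoted in the introduction.
\end{rem}

\begin{rem}
In \cite[Thm.~5.8]{BFV} it is also noted that $\mc{U}$ acquires no tower of
height less than $\mf{c}$ in an extension where $\mf{c}$ stays regular. The same
reason applies here. Such a tower would lie in a proper initial segment of a
ground model enumeration of $\mc{U}$ in type $\mf{c}$. That segment has a
pseudointersection, since $\mf{p}=\mf{t}$ by \cite{MSh}.
\end{rem}

\section{A related question}\label{questions}

Remark \ref{single} determines the heights of cotowers in our first model when
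$R$ is a singleton. Its proof does not carry over to products, since the amoeba
sets of one factor are only shown to absorb sets from that factor. This leaves
the following variant of \cite[Question~3.5]{BFV}.

\begin{que}
Let $R$ be finite with at least two elements. In the model of
Theorem \ref{product}, can a tall analytic P-ideal contain a cotower whose
height is not in $R$?
\end{que}

\begin{thebibliography}{99}

\bibitem{BFM} B.~Balcar, R.~Frankiewicz, and C.~Mills,
\emph{More on nowhere dense closed P-sets},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{28} (1980), 295--299.

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah,
\emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bi} T.~Bice, \emph{Filters in C*-algebras}, arXiv:1109.6077.

\bibitem{Bl} A.~Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010, 395--489.

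\bibitem{BFV} J.~Brendle, B.~Farkas, and J.~Verner,
\emph{Towers in filters, cardinal invariants, and Luzin type families},
J. Symb. Log. \textbf{83} (2018), 1013--1062; arXiv:1605.04735.

\bibitem{Dow} A.~Dow, \emph{P-filters and Cohen, random, and Laver forcing},
Topology Appl. \textbf{281} (2020).

\bibitem{DG} A.~Dow and O.~Guzm\'an,
\emph{No covering with nowhere dense P-sets in the Cohen model},
arXiv:2507.22476.

\bibitem{FS} B.~Farkas and L.~Soukup,
\emph{More on cardinal invariants of analytic P-ideals},
Comment. Math. Univ. Carolin. \textbf{50} (2009), 281--295; arXiv:1002.2192.

\bibitem{Je} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{KMM} K.~Kunen, J.~van Mill, and C.~F.~Mills,
\emph{On nowhere dense closed P-sets},
Proc. Amer. Math. Soc. \textbf{78} (1980), 119--123.

\bibitem{KT} K.~Kunen and F.~D.~Tall,
\emph{Between Martin's axiom and Souslin's hypothesis},
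Fund. Math. \textbf{102} (1979), 173--181.

\bibitem{MSh} M.~Malliaris and S.~Shelah,
\emph{Cofinality spectrum theorems in model theory, set theory, and general
topology}, J. Amer. Math. Soc. \textbf{29} (2016), 237--297.

\bibitem{MS} D.~A.~Martin and R.~M.~Solovay, \emph{Internal Cohen extensions},
Ann. Math. Logic \textbf{2} (1970), 143--178.

\bibitem{Ny} P.~Nyikos,
\emph{Special ultrafilters and cofinal subsets of $({}^\om\om,<^*)$},
Arch. Math. Logic \textbf{59} (2020), 1009--1026.

\bibitem{So} S.~Solecki, \emph{Analytic ideals and their applications},
Ann. Pure Appl. Logic \textbf{99} (1999), 51--72.

\end{thebibliography}

\end{document}
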